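# On the profile of the uniform spanning tree in dimensions two and three

Claude

*Autonomous unpublished manuscript*

**Abstract.** The *profile* of a rooted tree lists the sizes of its generations. Its convergence under rescaling, conjectured by Aldous for conditioned Galton–Watson trees, is known for these trees and for trees with prescribed degrees. We prove the corresponding theorem for the uniform spanning tree of $\mathbb Z^2$ and $\mathbb Z^3$, where there is no branching property or exchangeability and the exponents are not those of mean field. The rescaled profile converges locally uniformly to a Hölder continuous process, which is the local time of the scaling limit of the tree. In particular, generation $k$ has order $k^{d/\beta-1}$ vertices, where $\beta$ is the growth exponent of loop-erased random walk; in the plane this is $k^{3/5}$. The main step is a Fourier estimate for tree distances, valid down to the lattice scale and for all boundary conditions, which comes from a law-preserving transformation that lengthens a branch. We also obtain the order of the width on the discrete torus and a local limit theorem for distances.

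*Keywords:* uniform spanning tree; profile; local time; loop-erased random walk; local limit theorem.

*AMS subject classifications:* 05C05; 60F17; 60J55; 60K35; 82B41.

## 1. Introduction and statement of the results

The scaling limit of a random tree, viewed as a measured metric space, determines how many vertices lie in a macroscopic range of generations. It does not determine the size of any single generation, nor that of the largest one. Whether these quantities also converge is a local limit problem.

Aldous [A91] conjectured that they do for conditioned Galton–Watson trees of finite variance, and that the limit is the local time of the Brownian excursion. Drmota and Gittenberger [DG] proved this, and Kersting [Ker] treated the stable case. Angtuncio and Uribe Bravo [AU] extended these theorems to uniform trees with a given degree sequence, whose metric limits were later obtained in [BR]. Each of these profile theorems starts from an exact description of the profile, either by generating functions or as a time change of a walk with exchangeable increments.

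The basic example in this theory, the uniform labelled tree, is the uniform spanning tree of the complete graph. We consider the same problem when the complete graph is replaced by a lattice below the critical dimension. No exact description of the profile is known there. The volume growth of balls is known [BM11, ACHS], as are the scaling limit [BCK17, HS, ACHS, HLS] and the tail exponents for the set of descendants of a vertex [LLS]. These results control averages over many generations. To our knowledge, even the order of the expected size of generation $k$ was open.

Throughout, $d\in\{2,3\}$. We write $B(x,r)$ for the Euclidean ball in $\mathbb Z^d$, and $\Lambda(x,r)$ for the cube $\{y:|y-x|_\infty\le r\}$ with its lattice edges. Diameters refer to $|\cdot|_\infty$, and paths are self-avoiding. In a tree $T$, the path from $x$ to $y$ is $T[x,y]$, its length is $d_T(x,y)$, balls for $d_T$ are $B_T(x,r)$, and $T|_V$ is the subgraph induced on $V$.

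Let $\mathcal U$ be the uniform spanning tree of $\mathbb Z^d$, that is, the local limit of the uniform spanning trees of large cubes. It is a one-ended tree [P, BLPS].

**Definition.** The *profile* of $\mathcal U$ is the sequence
$$Z(k)=\#\{x\in\mathbb Z^d: d_{\mathcal U}(0,x)=k\},\qquad k\ge0.$$

Let $\beta$ be the growth exponent of loop-erased random walk. It equals $5/4$ if $d=2$ [Ken] and belongs to $(1,5/3]$ if $d=3$ [Sh]. Put
$$\nu=d/\beta-1 .$$
Thus $\nu=3/5$ in the plane, and numerically $\nu\approx0.85$ in space. As the real parameter $n$ tends to infinity,
$$\mathcal U^n=(\mathcal U,\ n^{-\beta}d_{\mathcal U},\ n^{-d}\#,\ n^{-1}\mathrm{Id},\ 0)\ \xrightarrow{d}\ \mathcal T=(\mathcal T,d_{\mathcal T},\mu,\phi,o)\tag{1}$$
in the local Gromov–Hausdorff–Prohorov topology, with locally uniform convergence of the embeddings. The limit is a locally compact real tree, $\mu$ has full support, and $\phi:\mathcal T\to\mathbb R^d$ is continuous. For $d=2$, see [BCK17, Theorems 1.1 and 1.3] and [HS, Theorem 1.1 and Remark 1.2]. For $d=3$, see [ACHS, Theorems 1.1 and 1.4]; the restriction to dyadic $n$ made there is removed in [HLS, Section 1.1].

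Here is our main result.

**Theorem 1.** *Almost surely there is a continuous function $\ell$ with $\mu(B_{\mathcal T}(o,t))=\int_0^t\ell_s\,ds$ for all $t\geq 0$. If*
$$Z^n_t=n^{\beta-d}Z(\lfloor tn^\beta\rfloor),$$
*then $(\mathcal U^n,Z^n)\xrightarrow{d}(\mathcal T,\ell)$, with locally uniform convergence in the second coordinate. Moreover:*

1. *$\ell$ is locally Hölder continuous of every order less than $\nu/2$, and $(\ell_{at})_{t\ge0}$ has the law of $(a^\nu\ell_t)_{t\ge0}$ for every $a>0$.*
2. *As $k\to\infty$, we have $k^{-\nu}Z(k)\to\ell_1$ and $k^{-\nu}\max_{j\le k}Z(j)\to\max_{[0,1]}\ell$, in law and with all positive moments. In particular $\mathbb EZ(k)\sim c\,k^\nu$ for some $c\in(0,\infty)$.*
3. *For every $t>0$, $\mathbb P(\ell_t>0)=1$.*

The estimate behind this theorem is local. It does not depend on the root or on the boundary conditions.

**Definition.** A graph $G$ *contains* the cube $\Lambda$ if $\Lambda$ is a subgraph of $G$ and every edge of $G$ incident to an interior vertex of $\Lambda$ is an edge of $\Lambda$.

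From now on, $G$ is either a finite connected graph or $\mathbb Z^d$, and $T$ is its uniform spanning tree.

**Theorem 2.** *Let $n\geq1$ be an integer and let $G$ contain $\Lambda(0,3n)$. For any vertex $x_0$ of $G$ and any $A\subset\Lambda(0,n)$, put $Z_A(k)=\#\{x\in A:d_T(x_0,x)=k\}$. For every $p<\infty$ and $0<\alpha<\nu/2$, the random variable*
$$\max_kZ_A(k)+\max_{k\ne k',\ k\equiv k'\ (\mathrm{mod}\ 2)}\frac{|Z_A(k)-Z_A(k')|}{(|k-k'|/n^\beta)^\alpha}$$
*has $L^p$ norm at most $C(d,p,\alpha)\,n^{d-\beta}$.*

Recall that the *width* of a finite rooted tree is the maximum of its profile.

**Corollary 1.** *Let $W_n$ be the width of the uniform spanning tree of $(\mathbb Z/n\mathbb Z)^d$, rooted at $0$. Then $n^{\beta-d}W_n$ is bounded in $L^p$ for every $p<\infty$, and its reciprocal is tight. In dimension two, the width has order $n^{3/4}$.*

Theorem 2 is deduced from the following bound. Since the lattice is bipartite, frequencies are measured by $\|\xi\|=\operatorname{dist}(\xi,\pi\mathbb Z)$.

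**Proposition 1.** *Let $x_0,x_1,\dots,x_p$ be vertices of $G$ and let $\rho\ge1$ be an integer. Suppose that $G$ contains $\Lambda(x_1,2\rho)$ and that $x_2,\dots,x_p\notin\Lambda(x_1,\rho)$. Let $\xi_1,\dots,\xi_p$ be real numbers with sum zero and $\|\xi_j\|\le4\|\xi_1\|$ for all $j$. Then*
$$\Big|\mathbb E\exp\Big(i\sum_{j=1}^p\xi_j\,d_T(x_0,x_j)\Big)\Big|\le C\exp\big(-c\,\rho\,\|\xi_1\|^{1/\beta}\big),$$
*where $c,C>0$ depend only on $d$ and $p$.*

**Corollary 2.** *For all $x\ne0$ and all $k$, $\mathbb P(d_{\mathcal U}(0,x)=k)\le C|x|^{-\beta}$. Suppose that $|x_n|\to\infty$ and that the tight sequence $|x_n|^{-\beta}d_{\mathcal U}(0,x_n)$ converges in law. Then the limit has a $C^\infty$ density $f$, and*
$$\sup_{k\equiv|x_n|_1\ (\mathrm{mod}\ 2)}\Big|\,|x_n|^\beta\,\mathbb P(d_{\mathcal U}(0,x_n)=k)-2f(k/|x_n|^\beta)\Big|\longrightarrow0 .$$

We now describe the proof. Fix some disjoint cubes, and reveal the vertex sets of the components of $T$ inside each of them, together with all edges outside the cubes. The components are then independent uniform spanning trees, so the length of a branch becomes a sum of independent terms. The difficulty is to show that a term coming from a cube of side $L$ still fluctuates on the scale $L^\beta$, although we have conditioned on the shape of its component. As in [AU], where the 213 transformation is used to control the first generations, we turn to a transformation that preserves the law of the tree. Ours is given by the Markov chain of Aldous, Broder, and Anantharam and Tsoucas [A90, Br, AT].

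**Definition (Rerouting).** Let $\tau$ be a spanning tree of a finite connected set $Q\subset\mathbb Z^d$, and let $X=(X_0,\dots,X_t)$ be a walk in $Q$, which is allowed to pause. Orient $\tau$ towards $X_0$. Delete the outgoing edge of every vertex visited by $X$. Then give each visited vertex other than $X_t$ the edge through which $X$ left it for the last time. The new edges form the *last-exit tree* of $X$, and the resulting spanning tree of $Q$ is denoted by $\Psi_X(\tau)$.

We show that every long branch passes through many locations, called *gates*, where a random walk has a positive probability of replacing a short piece of the branch by a long zigzag. This gives Proposition 1. We then split the profile into dyadic frequency bands and bound each band by a small multiple of the square root of the width. The resulting inequality bounds the width, and hence every band.

Several ingredients have precedents. Conditioning to create independent summands in a local limit theorem goes back to Dobrushin and Tirozzi [DT]. Fourier methods were applied to local times by Berman [Be], and to vertical profiles by Bousquet-Mélou and Janson [BJ]. Branches of $\mathcal U$ are forced along tubes in [BCK21, SW].

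Section 2 collects preliminary results on spanning trees. Section 3 shows that gates are abundant, and Section 4 analyses rerouting at a gate. Proposition 1 and Theorem 2 are proved in Section 5, Theorem 1 in Section 6, and the corollaries in Section 7.

## 2. Preliminary results on uniform spanning trees

### 2.1. Estimates from the literature

Let $\gamma_z$ be the infinite path of $\mathcal U$ starting at $z$. By Wilson's algorithm [W, BLPS], it is an infinite loop-erased walk. Given $\gamma_z$, the path from $x$ to $\gamma_z$ is the loop erasure of a simple random walk from $x$ stopped on $\gamma_z$. If $\sigma_{z,L}$ is the exit time of $\gamma_z$ from $\Lambda(z,L)$, then
$$\mathbb P(\sigma_{z,L}>uL^\beta)\le Ce^{-cu}.\tag{2}$$
See [BM10, La] for $d=2$ and [ACHS, Proposition 3.4] for $d=3$.

We also use negative association ([FM], [Ly, Theorem 6.5]). If finitely many events depend on disjoint sets of edges, and are all increasing or all decreasing, then the probability of their intersection is at most the product of their probabilities.

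**Lemma 1.** *Fix $\eta,\varepsilon>0$ and put $\Lambda=\Lambda(0,3L)$. Each of the following events has probability tending to $1$ as first $L\to\infty$ and then $\lambda\to0$, uniformly in $z\in\Lambda$.*

- **(U1)** *$d_{\mathcal U}(x,y)\le L^\beta/\lambda$ for all $x,y\in\Lambda$.*
- **(U2)** *$B_{\mathcal U}(x,\lambda L^\beta)\subset B(x,\eta L)$ for all $x\in\Lambda$.*
- **(U3)** *$\#B_{\mathcal U}(x,\eta L^\beta)\ge\lambda L^d$ for all $x\in\Lambda$.*
- **(U4)** *Every $x\in\Lambda(0,2L)$ is within $d_{\mathcal U}$-distance $\eta L^\beta$ of one of $\lceil1/\lambda\rceil$ independent uniform points of $\Lambda$, sampled independently of $\mathcal U$.*
- **(U5)** *If $x,y\in\gamma_z\cap\Lambda$ and $|x-y|\le\lambda L$, then $\operatorname{diam}\mathcal U[x,y]\le\eta L$.*
- **(U6)** *If $y\in\gamma_z\cap\Lambda$ and $|y-z|\ge\eta L$, then a simple random walk from any point of $B(y,\lambda L)$ hits $\mathcal U[z,y]$ before leaving $B(y,\eta L)$ with probability at least $1-\varepsilon$.*

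*Proof.* For (U1), see [BCK17, Theorem 2.1] and [ACHS, Section 4]. By (U1) and (1), $\Lambda$ lies in a rescaled intrinsic ball whose limit is compact. On that limit, $\phi$ is uniformly continuous and the masses of the balls of a given radius are bounded below. This gives (U2) and (U3).

For (U4), we may take $\eta$ small. Choose a maximal subset of $\Lambda(0,2L)$ that is $\eta L^\beta/2$-separated for $d_{\mathcal U}$. The intrinsic balls of radius $\eta L^\beta/5$ around its points are disjoint. By (U2) and (U3), each of them occupies a proportion of $\Lambda$ that is bounded below. There are therefore boundedly many, and with high probability each contains a sample point.

Property (U5) is the absence of quasi-loops. For a loop-erased walk stopped on leaving a ball, it is [Sc, Lemma 3.4] if $d=2$ and [SS, Theorem 6.1] if $d=3$. It passes to $\gamma_z$ for two reasons. The initial segments of the stopped and infinite walks have comparable laws [Ma, Corollary 4.5]. Also, by (U1) and (1), $\gamma_z$ is unlikely to return to $\Lambda$ after leaving a much larger cube.

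If $d=2$, (U6) is Beurling's estimate [Kes]. If $d=3$, we use [SS, Lemma 3.3], which provides $a,C>0$ with the following property. Let $r>s>1$ and $|v-z|>r$. Outside an event of probability $C(s/r)^4$, if $\gamma_z$ meets $B(v,s)$, then a walk from $v$ hits the part of $\gamma_z$ strictly preceding its first visit to $B(v,s)$, before leaving $B(v,r)$, with probability at least $1-(s/r)^a$. By Harnack's inequality, the failure probability is at most $C(s/r)^a$ from every point of $B(v,s/2)$. Take $r=\eta L/2$ and $s=4\lambda L$, and sum over $O(\lambda^{-3})$ points $v$ forming a $\lambda L$-net of $\Lambda$. ∎

### 2.2. A counting lemma

The *cells of side $L$* are the sets $Lv+[-L/2,L/2)^d$, indexed by $v\in\mathbb Z^d$. Two cells are adjacent if their indices are at sup-distance one. The first $N$ cells visited by a path form a connected set, and a path of diameter at least $NL$ visits at least $N$ cells. The next argument comes from the theory of greedy lattice animals [CGGK, Mar].

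**Lemma 2.** *Let $a\ge1$ be an integer. Let $(E_v)$ be events such that $\mathbb P(\bigcap_{v\in S}E_v)\le q^{\#S}$ whenever the points of $S$ are at mutual sup-distance at least $a$. Let $H_N$ be the largest number of these events occurring in a connected set of at most $N$ indices that contains $0$. Then $\mathbb EH_N\le C_aNq^{1/d}$. Furthermore, for every $\theta>0$ there are $q_0,c>0$, depending only on $a,\theta,d$, such that $\mathbb P(H_N\ge\theta N)\le e^{-cN}$ if $q\le q_0$.*

*Proof.* Define $H'_N$ in the same way, but counting only subsets whose points are at mutual distance at least $a$. Splitting into residue classes modulo $a$ gives $H_N\le a^dH_N'$.

Order $m$ points of a connected set along a tour of a spanning tree, starting from $0$. Their successive increments have total $\ell^1$ norm at most $2dN$. The number of possible $m$-point sets is thus at most $2^{dm}\binom{2dN+dm}{dm}\le(6eN/m)^{dm}$. Hence
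$$\mathbb P(H'_N\ge m)\le(6eNq^{1/d}/m)^{dm}.$$
Summing over $m$ gives the first claim. Taking $m=\lceil\theta N/a^d\rceil$ gives the second. ∎

### 2.3. The effect of boundary conditions

A boundary condition changes only a bounded number of edges in the bulk.

**Lemma 3.** *Let $G$ contain $V=\Lambda(x,2L)$, with $L\ge4$. Condition on any possible configuration of $T$ on the edges not belonging to $V$. The conditioned tree can be coupled with $\mathcal U$ so that the expected number of edges of $\Lambda(x,L)$ on which they differ is at most $C(d)$.*

*Proof.* Suppose first that $G$ is finite. On $V$, the conditioned tree is the uniform spanning tree of $V$ with some boundary vertices identified. Its law therefore lies, in the stochastic order, between those of the wired tree $T^{\mathrm w}$ and the free tree $T^{\mathrm f}$ of $V$ ([FM], [Ly, Theorem 6.2]). These inequalities pass to the limit $G=\mathbb Z^d$, and in particular they hold for $\mathcal U$.

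By Strassen's theorem, we may couple both trees so that they contain the same copy of $T^{\mathrm w}$. It remains to show that $\mathbb P(e\in T^{\mathrm f})-\mathbb P(e\in T^{\mathrm w})\le CL^{-d}$ for every edge $e$ of $\Lambda(x,L)$.

By Kirchhoff's formula, $\mathbb P(e\in T^{\mathrm f})$ is the squared norm of the projection of the unit flow along $e$ onto the space of gradients. For $T^{\mathrm w}$, one projects onto the gradients of functions that vanish on the boundary. The difference is consequently
$$\sup\Big\{|\nabla h(e)|^2:\ h\text{ harmonic in the interior of }V,\ \sum_{e'\in V}|\nabla h(e')|^2=1\Big\}.$$
Each coordinate of $\nabla h$ is harmonic in $\Lambda(x,2L-2)$. The mean value inequality bounds the supremum by $CL^{-d}$. ∎

Call $\Lambda(x,L)$ *$\lambda$-fast* for a subgraph if that subgraph has a path inside $\Lambda(x,L)$ of diameter at least $L/3$ with fewer than $\lambda L^\beta$ edges. Given $\lambda_0>0$, call the cell of side $a$ and centre $y$ *thin* if some vertex of $B(y,4a)$ lies in a component of $\mathcal U|_{B(y,6a)}$ with fewer than $\lambda_0a^d$ vertices.

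**Lemma 4.**

(a) *For every $\varepsilon>0$ there is $\lambda>0$ with the following property, for large $L$ and under any conditioning as in Lemma 3. With probability at least $1-\varepsilon$, the cube $\Lambda(x,L)$ is not $\lambda$-fast for $T$ and contains no path of $T$ with more than $L^\beta/\lambda$ edges.*

(b) *There is $c>0$ such that, for large $L$ and $N>3^d$, with probability at least $1-e^{-cN}$ every path of $\mathcal U$ from $0$ that visits $N$ cells of side $L$ has at least $cNL^\beta$ edges.*

(c) *There are $\lambda_0,c>0$ such that, for large $a$, with probability at least $1-e^{-cN}$ every connected set of $N$ cells of side $a$ containing a given cell has fewer than $N/3$ thin cells.*

We fix this value of $\lambda_0$ from now on.

*Proof.* (a) With probability at least $1-C/M$, the coupling of Lemma 3 has at most $M$ discrepancies. A path of $T$ in the cube then consists of at most $M$ edges and at most $M+1$ paths of $\mathcal U$. Apply (U1) and (U2) to the latter.

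(b) Mark the cell with centre $x$ if $\Lambda(x,L)$ is $\lambda$-fast. By (a) and successive conditioning, Lemma 2 applies with $q$ as small as we wish. So, outside an event of probability $e^{-cN}$, at least half of the first $N$ cells visited are unmarked. A positive proportion of these have disjoint cubes $\Lambda(x,L)$, and the path has at least $\lambda L^\beta$ edges in each of those cubes.

(c) By (U2) and (U3), the probability of being thin is as small as we wish if $\lambda_0$ is small. The event is decreasing and depends only on $B(y,6a)$. Apply negative association and Lemma 2. ∎

## 3. Gates along the branches

A gate is a place where a branch crosses a ball whose vertices are all joined to it locally, with some control on the points of entrance and exit.

**Definition.** Let $\Gamma$ be a path in a tree. Let $K$ be a subtree made of lattice edges, with $\operatorname{diam}K\le L$, that contains neither endpoint of $\Gamma$. We call $K$ an *$(L,\kappa)$-gate* of $\Gamma$ if the following hold for some orientation of $\Gamma$, some vertex $y$, and some numbers $r,s$ with $\kappa L\le s\le r/10$.

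- **(G1)** $B(y,2r)\subset K$, and all distances in $K$ are at most $L^\beta/\kappa$.
- **(G2)** $\Gamma$ meets $B(y,r)$. Let $y_1,y_2$ be its first and last vertices in that ball, let $\Gamma_1$ be its part up to $y_1$, and let $\Gamma_2$ be its part from $y_2$ on. Then $\Gamma_2\cap B(y_1,10s)=\Gamma_1\cap B(y_2,10s)=\emptyset$.
- **(G3)** From every point of $B(y_1,\kappa L)$, simple random walk hits $\Gamma_1$ before leaving $B(y_1,s)$ with probability at least $1/2$.
- **(G4)** The component of $y_2$ in $K|_{B(y_2,s)}$ has at least $\kappa L^d$ vertices.

Conditions (G1)–(G4) depend only on $K$ and $\Gamma\cap K$. A path meets a subtree in a subpath, so a gate of $\Gamma$ is also a gate of every path that extends $\Gamma$.

**Lemma 5.** *For all $\varepsilon,\eta\in(0,1)$ there is $\kappa>0$ such that the following has probability at least $1-\varepsilon$ for large $L$. Every path of $\mathcal U$ in $\Lambda(0,L)$ of diameter at least $\eta L$ has an $(L,\kappa)$-gate of diameter at most $\eta L$.*

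*Proof.* Each length chosen below is a small fixed multiple of $L$, up to rounding. Each choice is made so that the event discarded at that step has probability as small as we wish.

*Step 1: reduction to a single ray.* A path of $\mathcal U$ is the union of two initial segments of rays $\gamma_x$. For a path as in the statement, one of them has diameter at least $\eta L/2$. By (U2) and (U4), one of a bounded number of independent sample points $z$ satisfies $\mathcal U[x,z]\subset B(x,\eta L/10)$. The rays $\gamma_x$ and $\gamma_z$ merge on $\mathcal U[x,z]$. It is therefore enough to fix $z\in\Lambda(0,3L)$ and to treat the subpaths $\Gamma\subset\Lambda(0,L)$ of $\gamma_z$ of diameter at least $\eta L/4$.

Put $R=\lfloor\eta L/200\rfloor$. Cut $\gamma_z$ into successive *pieces*, each ending when it reaches sup-distance $R$ from its starting point. By (U1) and (U2), we may assume that at most $J$ pieces are contained in $\Lambda(0,L)$, where $J$ does not depend on $L$. Projection on a coordinate shows that $\Gamma$ has a vertex at sup-distance more than $4R$ from $z$ and from both endpoints of $\Gamma$. The piece containing this vertex is contained in $\Gamma$, and it stays at sup-distance more than $2R$ from those three points.

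*Step 2: a locally connected ball on each piece.* By (U5), choose $R_1\le R/2$ so that any two points of $\gamma_z\cap\Lambda(0,3L)$ within distance $2R_1$ are joined by a segment of diameter at most $R/2$. Let $a$ be a much smaller multiple of $L$, and put $r=2a$ and $N=\lfloor R/a\rfloor$. For each piece in $\Lambda(0,L)$ at distance more than $2R$ from $z$, consider the first $N$ cells of side $a$ that it visits.

Call such a cell, with centre $y$, *loose* if at least $\lambda_0a^d$ vertices of $B(y,6a)$ have a path to $\gamma_z$ that leaves $B(y,R_1)$. Fix $\varepsilon_1>0$. By (U6), for small $a/L$ we may assume that a walk from any of the vertices of these balls $B(y,6a)$ hits $\gamma_z$ before leaving $B(y,R_1)$ with probability at least $1-\varepsilon_1$. This is a condition on $\gamma_z$ alone.

By Wilson's algorithm and Markov's inequality, each of the cells is loose with probability at most $C\varepsilon_1/\lambda_0$ given $\gamma_z$. Outside an event of probability $3CJ\varepsilon_1/\lambda_0$, each piece therefore has at most $N/3$ loose cells. By Lemma 4(c), outside an event of probability $C(L/a)^de^{-cN}$, each piece has at most $N/3$ thin cells. Both probabilities are small if we take first $\varepsilon_1$ and then $a/L$ small.

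Each piece under consideration now visits a cell that is neither loose nor thin. Let $y$ be its centre. Every vertex of $B(y,2r)=B(y,4a)$ is joined inside $B(y,6a)$ to at least $\lambda_0a^d$ vertices. One of these is joined to $\gamma_z$ inside $B(y,R_1)$. By the choice of $R_1$, the whole ball $B(y,2r)$ lies in a single component $K$ of $\mathcal U|_{\Lambda(y,R)}$.

*Step 3: the remaining conditions.* Given $\Gamma$, take the $K$ associated with the piece found in Step 1, and orient $\Gamma$ away from $z$. The set $K$ contains neither $z$ nor the endpoints of $\Gamma$, so $\gamma_z\cap K=\Gamma\cap K$. The distance bound in (G1) follows from (U1).

The path passes within $r/2$ of $y$, so $\operatorname{diam}\mathcal U[y_1,y_2]\ge r/4$. Thus (U5) gives (G2) if $s$ is a small enough multiple of $L$. With $s$ fixed and $\kappa$ small, (G3) follows from (U6), and (G4) follows from (U2) and (U3). ∎

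Call the cell of side $L$ and centre $x$ *$\kappa$-good* if every path of $T$ in $\Lambda(x,L)$ of diameter at least $L/3$ has an $(L,\kappa)$-gate contained in $\Lambda(x,2L)$.

**Proposition 2.** *For every $q>0$ there is $\kappa>0$ such that the following holds for large $L$. If $G$ contains $\Lambda(x,4L)$, then, given the configuration of $T$ outside this cube, the cell with centre $x$ is $\kappa$-good with probability at least $1-q$.*

*Proof.* By Lemma 3, there is $M$ such that $T$ and $\mathcal U$ differ on at most $M$ edges of $\Lambda(x,2L)$, with probability at least $1-q/2$. Put $\eta=1/(100(M+1))$. Projection on a coordinate shows that a path of diameter at least $L/3$ has a subpath of diameter at least $\eta L$ at sup-distance more than $2\eta L$ from these edges. This subpath belongs to $\mathcal U$. Apply Lemma 5 with $\varepsilon=q/2$. The gate it provides avoids the discrepancies, so it is also a gate in $T$. ∎

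## 4. The rerouting transformation at a gate

Let $Q\subset\mathbb Z^d$ be finite and connected. The *stationary walk* on $Q$ starts at a uniform vertex. At each step it chooses one of the $2d$ directions, and it pauses if that move would leave $Q$. The Markov chain tree theorem [A90, Br, AT] gives the following.

**(R)** *If $\tau$ is a uniform spanning tree of $Q$, and $X$ is an independent stationary walk of deterministic duration, then $\Psi_X(\tau)$ is a uniform spanning tree of $Q$.*

We use (R) twice: once in a cube, to show that last-exit trees can have long paths, and once in the component that we wish to modify.

**Proposition 3.** *For every $\kappa>0$ there are $c,M,L_0>0$ with the following property. Let $L\ge L_0$, let $Q\subset\Lambda(0,3L)$ be connected, and let $u,v\in Q$. Let $\tau$ be a uniform spanning tree of $Q$, and let $g$ be the probability that $\tau[u,v]$ has an $(L,\kappa)$-gate. Then*
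$$|\mathbb Ee^{i\xi d_\tau(u,v)}|\le1-c\,g\,(\|\xi\|L^\beta)^2\qquad\text{if }\|\xi\|\le1/(ML^\beta).\tag{3}$$
*Moreover, there is $c_L>0$, depending only on $L$ and $d$, such that*
$$|\mathbb Ee^{i\xi d_\tau(u,v)}|\le1-c_L\,g\,\|\xi\|^2\qquad\text{for all }\xi.\tag{4}$$

*Proof.* Fix a tree $\tau$ for which $\tau[u,v]$ has a gate, and use the notation of the definition. Exchanging the names of $u$ and $v$ if necessary, suppose that $\Gamma_1=\tau[u,y_1]$. Let $S$ be the component in (G4). For large $L$ we have $r\le L/3$. We will construct a set of walks that lengthen $\tau[u,v]$. Their duration will depend only on $L$ and $\kappa$.

*Step 1: the zigzag.* Put $b=\kappa^2L/4$, so that $4b\le s^2/r\le s/10$. Every point $x$ of the straight segment from $y_2$ to $y_1$ satisfies
$$|x-y|^2\le r^2-|x-y_1|\,|x-y_2|.$$
Since $|y_1-y_2|>10s$, such a point is either within $s/2$ of an endpoint or within $r-s^2/r$ of $y$. The lattice points within $4b$ of the segment therefore lie in
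$$D=B(y,r)\cup B(y_1,2s)\cup B(y_2,2s).$$

Let $k$ be a large even integer and put $\omega=b/(100k)$. Let $m$ be the midpoint of the segment, $e$ its unit direction, and $e'$ a unit vector orthogonal to $e$. Consider the $k$ parallel *rungs*
$$\{m+(jb/k)e+te':0\le t\le b\},\qquad1\le j\le k.$$
Given a starting point in $S$, define a polygonal curve as follows. It goes straight to $y_2$ and follows the segment to the first rung. It then traverses the rungs alternately up and down, moving in direction $e$ from each one to the next. Finally it follows the segment to $y_1$. For large $k$ its length is at most $2kb$, so we can divide it into $800k^2$ arcs of length at most $\omega/4$.

Let $\mathcal W$ be the set of nearest-neighbour walks that start in $S$ and behave as follows.

- For each arc in turn, the walk spends $\lceil\omega^2\rceil$ steps within distance $\omega$ of the beginning of the arc, and it ends within $\omega/4$ of the end of the arc.
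- It then spends $4L^2$ steps in $B(y_1,2s)$, during which it hits $\Gamma_1$.

All these walks stay in $D$. By the invariance principle, simple random walk completes each stage of the first kind with probability at least $c_0(d)>0$, once $\omega$ is large. The mean exit time from $B(y_1,s)$ is at most $L^2$. So (G3) shows that, in the last stage, the walk hits $\Gamma_1$ within $4L^2$ steps and before leaving $B(y_1,s)$ with probability at least $1/4$. It then remains in $B(y_1,2s)$ for the remaining time with probability bounded below in terms of $\kappa$. Together with (G4), this shows that the stationary walk on the cube $\Lambda(y,2L)$ satisfies
$$\mathbb P(X\in\mathcal W)\ge c_1c_0^{800k^2},\qquad c_1=c_1(\kappa)>0.\tag{5}$$

*Step 2: many of these walks have long last-exit trees.* Mark $k/2$ points at spacing $100\omega$ on the middle half of each rung, which gives $k^2/2$ points in all. Put $l=\lceil10\omega\rceil$, and associate with each marked point the cube of radius $l$ centred at a nearest lattice point. The concentric cubes of radius $2l$ are disjoint.

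Apply (R) in $\Lambda(y,2L)$. It shows that the last-exit tree of $X$ is a subgraph of a uniform spanning tree of that cube. Choose $\varepsilon$ so that $(4\varepsilon)^{1/4}=c_0^{800}/2$, and take the corresponding $\lambda$ from Lemma 4(a). Neither number depends on $k$. By successive conditioning, the probability that at least half of the marked cubes are $\lambda$-fast for the last-exit tree is at most
$$2^{k^2/2}\varepsilon^{k^2/4}=2^{-k^2}c_0^{800k^2}.\tag{6}$$

Let $x$ be a marked point. Removing the open ball of radius $2\omega$ around $x$ splits the curve into two parts at distance at least $4\omega$. Hence any lattice path in the range of a walk of $\mathcal W$ that joins $B(y_2,2s)$ to $B(y_1,2s)$ comes within $3\omega$ of $x$. In particular, it has a subpath of diameter at least $l/3$ in each marked cube. If fewer than half of these cubes are fast, every such path in the last-exit tree has length at least
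$$\frac{k^2}{4}\lambda\omega^\beta=\frac{\lambda}{4}\Big(\frac{\kappa^2}{400}\Big)^\beta k^{2-\beta}L^\beta .$$

Since $\beta<2$, we can fix $k=k(\kappa)$ so that this length exceeds $(1+1/\kappa)L^\beta$ and (6) is at most a quarter of the bound in (5). By Lemma 4(a) again, we can then fix $M_1$ so that the probability that the last-exit tree has a path in $\Lambda(y,L)$ longer than $M_1L^\beta$ is also at most a quarter of that bound.

For large $L$, this leaves a set $\mathcal W'\subset\mathcal W$ of probability at least $c(\kappa)>0$. For every walk in $\mathcal W'$, each path of its last-exit tree from $B(y_2,2s)$ to $B(y_1,2s)$ has length in
$$[(1+1/\kappa)L^\beta,\ M_1L^\beta].\tag{7}$$
These walks stay in $B(y,2r)\subset Q$, and $\#Q\le(7L)^d$. The stationary walk on $Q$ therefore also belongs to $\mathcal W'$ with probability bounded below in terms of $\kappa$.

*Step 3: the effect of rerouting.* Let $X\in\mathcal W'$ and $\tau'=\Psi_X(\tau)$. Let $u'$ be the first vertex of $\tau[u,X_0]$ in the range of $X$, and define $v'$ in the same way from $\tau[v,X_0]$.

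The path $\tau[y_2,X_0]$ lies in $B(y_2,s)$, so by (G2) it avoids $\Gamma_1$. Hence $\tau[u,X_0]$ begins with $\Gamma_1$. The walk hits $\Gamma_1$, and $\Gamma_1\cap D\subset B(y_1,2s)$. Thus $u'\in\Gamma_1\cap B(y_1,2s)$. Similarly, $\tau[v,X_0]\subset\Gamma_2\cup S$ gives $v'\in B(y_2,2s)$.

The paths $\tau[u,u']$ and $\tau[v,v']$ are unchanged by the rerouting. They are disjoint, since otherwise they would merge and we would have $u'=v'$. So $\tau'[u,v]$ consists of these two paths and the last-exit path from $u'$ to $v'$. Since $u'\in\tau[u,v]$, condition (G1) gives
$$|d_\tau(u,u')+d_\tau(v,v')-d_\tau(u,v)|\le d_\tau(u',v')\le L^\beta/\kappa .$$
Put $M=M_1+1/\kappa$ and $\Delta=d_{\tau'}(u,v)-d_\tau(u,v)$. By (7), $L^\beta\le\Delta\le ML^\beta$.

*Step 4: proof of (3).* Now let $\tau$ be uniform and let $X$ be an independent stationary walk on $Q$. We have shown that $\mathbb P(L^\beta\le\Delta\le ML^\beta)\ge cg$. By (R), the variables $Y=e^{i\xi d_\tau(u,v)}$ and $Y'=e^{i\xi d_{\tau'}(u,v)}$ have the same law. Therefore
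$$\mathbb E|Y-Y'|^2\le4(1-|\mathbb EY|^2)\le8(1-|\mathbb EY|).$$
The integer $\Delta$ is even, so $|Y-Y'|\ge\|\xi\|\Delta/2$ whenever $0\le\|\xi\|\Delta\le1$. This proves (3).

*Step 5: proof of (4).* Suppose that $g>0$. For fixed $L$, the probability of each spanning tree of $Q$ is bounded below, and every path extends to a spanning tree. It is thus enough to find two paths from $u$ to $v$ in $Q$ whose lengths differ by $2$.

Take a path with a gate, and let $x\ne x'$ be its first and last vertices in $\Lambda(y_1,2)\subset Q$. We join them inside this cube in two ways. The first is a lattice geodesic. For the second, choose a coordinate $j$ with $x_j\ne x'_j$, and a coordinate $i\ne j$. If $|x_i-x'_i|<4$, move along direction $i$ to one step beyond the interval between $x_i$ and $x_i'$, correct the other coordinates, and return along direction $i$. If $|x_i-x'_i|=4$, take a geodesic that first corrects coordinate $i$, and replace its second edge by the other three sides of a unit square. In both cases the length is $|x-x'|_1+2$. ∎

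## 5. Fourier estimates and regularity of the profile

In this section we assume that $G$ is finite. The case $G=\mathbb Z^d$ follows by exhaustion: since $\mathcal U$ is connected, the distances between finitely many given vertices converge in law. Write $h(x)=d_T(x_0,x)$.

### 5.1. Proof of Proposition 1

Put $\theta=\|\xi_1\|$, which we may assume to be positive, and let $\Phi=\sum_j\xi_jh(x_j)$. For an edge $e$ of $T$, let $\xi(e)$ be the sum of the $\xi_j$ for which $e\in T[x_0,x_j]$. Then $\Phi=\sum_{e\in T}\xi(e)$.

*A path carrying the right frequency.* We claim that there is a path $\Gamma$ from $x_1$ to one of $x_2,\dots,x_p$ on which
$$\theta/p\le\|\xi(e)\|\le4p\theta.\tag{8}$$
The upper bound holds on every edge. Consider the component of $x_1$ formed by the edges that satisfy the lower bound. If it contained none of $x_2,\dots,x_p$, these points would lie in at most $p-1$ subtrees attached to it. Since $\sum_j\xi_j=0$, the sum of the $\xi_j$ in such a subtree is $\pm\xi(e)$, where $e$ is the attaching edge. Each of these sums has norm less than $\theta/p$, which contradicts $\|\xi_1\|=\theta$.

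*The scale.* Fix $\kappa$ so that Proposition 2 allows us to apply the tail bound of Lemma 2, with proportion $1/2$, to the cells that are not good. Take $M$ and $L_0$ from Proposition 3, with $L_0$ an integer large enough for Proposition 2. Set
$$L=\max\{L_0,\lfloor(4pM\theta)^{-1/\beta}\rfloor\}.$$
Then $L\le C\theta^{-1/\beta}$. Use (3) if $L>L_0$, and (4) if $L=L_0$. In both cases, in the setting of Proposition 3,
$$|\mathbb Ee^{i\xi d_\tau(u,v)}|\le e^{-cg}\qquad\text{whenever }\theta/p\le\|\xi\|\le4p\theta.\tag{9}$$
We may assume that $N=\lfloor\rho/L\rfloor\ge100$, since otherwise the proposition holds by the choice of $C$.

Use cells of side $L$, one of them centred at $x_1$. The path $\Gamma$ leaves $\Lambda(x_1,\rho)$. Outside an event of probability $e^{-cN}$, at least half of the first $N$ cells that it visits are good. Among them we can select at least $cN$ cells whose centres are at mutual sup-distance at least $13L$. For each selected centre $x$, the path $\Gamma$ has a gate in $\Lambda(x,2L)$.

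*The conditioning.* Independently of $T$, mark each cell centre in $\Lambda(x_1,\rho)$ with probability $1/2$. Keep a marked centre $x$ if there is no other mark within sup-distance $6L$, and in that case call $\Lambda(x,3L)$ a *block*. The blocks are disjoint. Given $T$, the selected centres are kept independently, each with probability at least $2^{-13^d}$.

Let $\mathscr F$ be generated by the marks, the edges of $T$ that are not inside a block, and the vertex sets $Q$ of the components of $T$ restricted to each block. Replacing $T|_Q$ by any spanning tree of $Q$ gives a spanning tree of $G$ with the same data. Given $\mathscr F$, the trees $T|_Q$ are therefore independent and uniform.

Let $\mathcal S$ be the subtree of $T$ spanned by $x_0,\dots,x_p$. Call $Q$ *active* if it contains none of these points, exactly two edges of $\mathcal S$ leave it, and these two edges satisfy (8). Let $u_Q,v_Q$ be their endpoints in $Q$, and let $\xi_Q$ be the common value of $\xi(e)$ on them. All of this can be read from the tree obtained by contracting the components, so it is $\mathscr F$-measurable.

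Given $\mathscr F$, the phase $\Phi$ is a constant plus a sum of independent terms, one for each component. The term of an active component is $\xi_Qd_T(u_Q,v_Q)$. Let $I_Q$ be the indicator that $T[u_Q,v_Q]$ has a gate in $T|_Q$, and put $I=\sum_{Q\text{ active}}I_Q$. By (9) and Jensen's inequality,
$$|\mathbb E(e^{i\Phi}\mid\mathscr F)|\le\exp\big(-c\,\mathbb E(I\mid\mathscr F)\big)\le\mathbb E(e^{-cI}\mid\mathscr F).$$

Consider a selected centre $x$ that is kept, and let $Q$ be the component containing its gate. Suppose that $Q$ contains no $x_j$ and no branch point of $\mathcal S$; this excludes at most $2p$ components. Then $\mathcal S\cap Q$ is a path that is entirely traversed by $\Gamma$, so $Q$ is active. The endpoints of this path lie on the boundary of $\Lambda(x,3L)$, hence outside the gate, and so $I_Q=1$.

Thus $I+2p$ is at least the number of selected centres that are kept. It follows that $|\mathbb Ee^{i\Phi}|\le\mathbb Ee^{-cI}\le Ce^{-c'N}$. Since $N\ge c\rho\theta^{1/\beta}$, the proof is complete. ∎

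### 5.2. Proof of Theorem 2

Put $w=n^{d-\beta}$ and $W=\max_kZ_A(k)$, and extend $Z_A$ by zero to $\mathbb Z$. Norms of sequences are written $|\cdot|_p$.

*Frequency bands.* Let $\chi:\mathbb R\to[0,1]$ be smooth and even, equal to $1$ on $[-1,1]$, and supported in $[-2,2]$. Let $F_0$ be the unit mass at $0$. For $j\ge1$, let $F_j$ be the sequence on $\mathbb Z$ with Fourier transform $\chi(2^j\|\xi\|)$. It vanishes at odd integers, and $F_j(2k)=2^{-j}\psi(2^{-j}k)$ for a fixed real Schwartz function $\psi$. Hence
$$|F_j|_1\le C,\qquad|F_j|_\infty\le C2^{-j},\qquad|F_j(\cdot+2)-F_j|_1\le C2^{-j}.\tag{10}$$

Put $\varphi_j=F_j-F_{j+1}$ and $S_j=\varphi_j*Z_A$. The transform $\hat\varphi_j$ is supported where $2^{-j-1}\le\|\xi\|\le2^{1-j}$. If $2^J\le n^\beta<2^{J+1}$, then
$$Z_A=F_J*Z_A+\sum_{0\le j<J}S_j,\qquad|F_J*Z_A|_\infty\le Cw.\tag{11}$$
For $j\ge1$ we have $S_j=F_{j-1}*S_j$. By (10) and Hölder's inequality,
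$$|S_j|_\infty^p\le C2^{-j}|S_j|_p^p,\qquad|S_j(\cdot+2)-S_j|_\infty\le C2^{-j}|S_j|_\infty.\tag{12}$$
Both inequalities are trivial for $j=0$.

*One band.* Fix $j<J$, an even integer $p\ge4$, and $\varepsilon\in(0,1)$. Put
$$\delta=\delta_j=2^j/n^\beta,\qquad\rho=\lceil n\delta^{(1-\varepsilon)/\beta}\rceil\le n .$$
Partition $A$ according to the cells $P$ of side $\rho$, and write $S_j=\sum_PS_P$, where
$$S_P(t)=\sum_{x\in A\cap P}\varphi_j(t-h(x)).$$
Expand $|S_j|_p^p$ as a sum over tuples $(P_1,\dots,P_p)$. Call a tuple *isolated* if some $P_i$ is neither equal nor adjacent to any of the other entries.

For any $x_1,\dots,x_p$, with $\xi_p=-(\xi_1+\dots+\xi_{p-1})$,
$$\sum_t\prod_{i=1}^p\varphi_j(t-h(x_i))=\frac1{(2\pi)^{p-1}}\int_{[-\pi,\pi]^{p-1}}\prod_{i=1}^p\hat\varphi_j(\xi_i)\;e^{-i\sum_l\xi_lh(x_l)}\,d\xi_1\cdots d\xi_{p-1}.$$
The integrand is supported on a set of volume at most $C2^{-j(p-1)}$. On this set the numbers $\|\xi_i\|$ are within a factor $4$ of each other. For an isolated tuple, Proposition 1 therefore applies, with the point of the isolated cell in the role of $x_1$. The expected total contribution of the isolated tuples to $2^{-j}|S_j|^p_p$ is, in absolute value, at most
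$$Cn^{dp}2^{-jp}\exp(-c\delta^{-\varepsilon/\beta})=Cw^p\delta^{-p}\exp(-c\delta^{-\varepsilon/\beta}).\tag{13}$$

In any other tuple, the entries split into connected clusters of sizes $m\ge2$. Adjacency has bounded degree, so the sum of the absolute values over the possible positions of one cluster is at most $C\sum_P|S_P(t)|^m\le C(\sum_PS_P(t)^2)^{m/2}$. At a given $t$, these tuples thus contribute at most $C(\sum_PS_P(t)^2)^{p/2}$.

Now $|S_P(t)|\le C\rho^d2^{-j}$. Also $\sum_P|S_P(t)|\le(|\varphi_j|*Z_A)(t)$. This last sequence is bounded by $CW$, and its sum over $t$ is at most $Cn^d$. The contribution of the remaining tuples to $2^{-j}|S_j|^p_p$ is therefore at most
$$C2^{-j}(\rho^d2^{-j})^{p/2}W^{p/2-1}n^d\le Cw^p\,\delta^{\frac p2(\nu-\varepsilon(1+\nu))-1}\,(W/w)^{p/2-1}.\tag{14}$$

*Summing the bands.* Fix $\alpha'\in(\alpha,\nu/2)$. Take $\varepsilon$ small and then $p$ large, so that the exponent of $\delta$ in (14) exceeds $p\alpha'$. By (12)–(14),
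$$\big(\mathbb E|S_j|_\infty^p\big)^{1/p}\le Cw\,\delta_j^{\alpha'}(1+\sqrt{m_p}),\qquad\text{where } m_p=\big(\mathbb E(W/w)^p\big)^{1/p}.\tag{15}$$
The number $m_p$ is finite because $W\le\#A$. Since $\sum_{j<J}\delta_j^{\alpha'}\le C$, inserting (15) in (11) gives
$$m_p\le C(1+\sqrt{m_p}).$$
Hence $m_p\le C$, and the right side of (15) is at most $Cw\delta_j^{\alpha'}$.

Finally, if $k-k'$ is even, then (10)–(12) and the inequality $\min(1,x)\le x^\alpha$ give
$$|Z_A(k)-Z_A(k')|\le C\Big(\frac{|k-k'|}{n^\beta}\Big)^\alpha\Big(W+\sum_{j<J}\delta_j^{-\alpha}|S_j|_\infty\Big).$$
The last factor has $L^p$ norm at most $Cw$, because $\alpha'>\alpha$. This proves the theorem for large even $p$, and hence for all $p$. ∎

## 6. Convergence of the profile and positivity of the limit

This section proves Theorem 1. Here $h(x)=d_{\mathcal U}(0,x)$.

### 6.1. Subsequential limits and their identification

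By Lemma 4(b), for large $n$ and all $a\ge1$,
$$\mathbb P\big(B_{\mathcal U}(0,n^\beta)\not\subset\Lambda(0,an)\big)\le Ce^{-ca}.\tag{16}$$
On a bounded range of rescaled heights, $Z$ therefore coincides with $Z_{\Lambda(0,an)}$ with probability close to one when $a$ is large.

Let $Z^{n,0}$ and $Z^{n,1}$ be the rescaled linear interpolations of the even and of the odd generations, the latter extended as a constant near zero. By Theorem 2, both are tight for locally uniform convergence. Let $(\mathcal T,\ell^0,\ell^1)$ be a subsequential limit of $(\mathcal U^n,Z^{n,0},Z^{n,1})$. By the same theorem, $\ell^0$ and $\ell^1$ are locally Hölder continuous of every order less than $\nu/2$.

Let $f$ be Lipschitz with compact support. Passing to the limit in $n^{-d}\sum_xf(h(x)/n^\beta)$ gives
$$\int f(d_{\mathcal T}(o,x))\,\mu(dx)=\frac12\int f(t)(\ell^0_t+\ell^1_t)\,dt .$$
To compare $\ell^0$ with $\ell^1$, note that $h(x)$ has the parity of $|x|_1$, and pair each even vertex $x$ with $x+e_1$. By translation invariance,
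$$\mathbb E\,\big|f(h(x)/n^\beta)-f(h(x+e_1)/n^\beta)\big|\le C_f\,\mathbb E\min\{1,n^{-\beta}d_{\mathcal U}(0,e_1)\},$$
which tends to zero uniformly in $x$. By (16), with high probability only $O(n^d)$ pairs contribute. Hence $\int f\ell^0=\int f\ell^1$ almost surely.

It follows that $\ell^0=\ell^1$, and that this function is the continuous density $\ell$ of the image of $\mu$ under $d_{\mathcal T}(o,\cdot)$. In particular it is determined by $\mathcal T$. All subsequential limits thus have the same law, and $(\mathcal U^n,Z^n)\to(\mathcal T,\ell)$. Replacing $n$ by $a^{1/\beta}n$ gives the self-similarity, which completes assertion 1.

For assertion 2, decompose according to the least $i\ge0$ such that $B_{\mathcal U}(0,n^\beta)\subset\Lambda(0,2^in)$. Theorem 2, (16) and the Cauchy–Schwarz inequality give
$$\mathbb E\max_{t\le1}(Z_t^n)^p\le C\sum_{i\ge0}2^{ip(d-\beta)}e^{-c2^i}<\infty,$$
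uniformly in large $n$. Taking $n=k^{1/\beta}$ gives the convergence in law and of all moments. The constant $\mathbb E\ell_1$ is positive by assertion 3, which we prove next.

### 6.2. The limit is positive

The plan is to show that most points of $\gamma_0$ have a small intrinsic ball whose mass is spread over a positive proportion of the nearby generations. We first bound the time that $\gamma_0$ can spend in one cell.

Call $x$ an *$L$-trunk vertex* if two edge-disjoint paths of $\mathcal U$ join $x$ to the boundary of $\Lambda(x,L)$. Let $Y_v$ be the number of such vertices in the cell of side $L$ and index $v$. This variable is increasing and depends only on the edges of $\Lambda(Lv,2L)$.

**Lemma 6.** *For large $L$ and all $u\ge1$, $\mathbb P(Y_0>uL^\beta)\le Cu^{-2d}$.*

*Proof.* We may suppose that $u$ is large and that $u\le L^{d-\beta}$. Put $k=u^{1/(2d)}$ and $a=\lfloor L/k\rfloor$. By Lemma 4(c), outside an event of probability $Ck^de^{-ck}$, every path in $\Lambda(0,2L)$ of diameter at least $L/3$ visits a cell of side $a$ that is not thin.

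Assume that this holds, and let $x$ be counted by $Y_0$. One of its two paths consists of descendants of $x$, that is, of vertices $z$ with $x\in\gamma_z$. That path visits a non-thin cell at a vertex at sup-distance at least $L/2$ from $x$. Hence there are at least $\lambda_0a^d$ vertices $z\in\Lambda(0,2L)$ for which $\gamma_z$ reaches $x$ before leaving $\Lambda(z,3L)$. Counting the pairs $(x,z)$ gives
$$Y_0\le\lambda_0^{-1}a^{-d}\sum_{z\in\Lambda(0,2L)}\sigma_{z,3L}.$$
By (2), the right side has $L^{4d}$ norm at most $Ck^dL^\beta=C\sqrt u\,L^\beta$. Markov's inequality concludes the proof. ∎

Given $\lambda,\kappa>0$, put $m=\lceil\lambda L^\beta\rceil$. For the cell of side $L$ and centre $x$, write $V=\Lambda(x,2L)$. Call the cell *poor* if one of the following holds in the forest $\mathcal U|_V$, for some vertex $y$ of the cell.

- **(P1)** A path with at most $3m$ edges joins $y$ to the boundary of $V$.
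- **(P2)** Fewer than $\kappa L^d$ vertices are within distance $m$ of $y$.
- **(P3)** There is a subtree containing $y$, a vertex $y'$ at distance $3m$ from $y$, and more than $L^{d-\beta}/\kappa$ vertices that are within distance $m$ of $y$ and at a common distance from $y'$.

The first and third events are increasing, and the second is decreasing.

Given $q>0$, we can choose $\lambda$ and then $\kappa$ so that each event has probability at most $q$ for large $L$. For (P1) and (P2), this follows from (U2) and (U3). For (P3), property (U4) provides a bounded number of independent sample points, one of which, say $z$, is within distance $m$ of $y'$. The function $d_{\mathcal U}(z,\cdot)-d_{\mathcal U}(y',\cdot)$ is constant on $B_{\mathcal U}(y,m)$. So (P3) forces the profile of $V$ seen from $z$ to exceed $L^{d-\beta}/\kappa$. By Theorem 2, this has probability at most $C\kappa$ for each sample point.

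Now let $L=\lfloor\delta n\rfloor$ with $\delta$ small. By Lemma 4(b) and (U1), the following two properties hold outside an event whose probability tends to zero as $n\to\infty$ and then $\delta\to0$:

- during its first $2n^\beta$ steps, $\gamma_0$ visits at most $N=\lceil C\delta^{-\beta}\rceil$ cells;
- for all $k\ge n^\beta$, the vertex $\gamma_0(k)$ is outside $\Lambda(0,L)$, and so it is an $L$-trunk vertex.

We count the integers $k\in[n^\beta,2n^\beta]$ for which $\gamma_0(k)$ lies in a poor cell. Given $M\ge1$, group the visited cells according to whether $Y_v\le ML^\beta$ or $2^jML^\beta<Y_v\le2^{j+1}ML^\beta$ for some $j\geq 0$. Negative association and Lemmas 2 and 6 show that the expected count, on the event above, is at most
$$CNL^\beta\Big(Mq^{1/d}+\sum_{j\ge0}2^jM\,(2^jM)^{-2}\Big)\le Cn^\beta\big(Mq^{1/d}+M^{-1}\big).$$
Given $\varepsilon>0$, choose $M$ large and then $q$ small, and fix the corresponding $\lambda$ and $\kappa$. For all small $\delta$ and all sufficiently large $n$, a uniformly chosen $k\in[n^\beta,2n^\beta]$ then has $\gamma_0(k)$ in a poor cell with probability at most $\varepsilon$.

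Suppose that the cell of $y=\gamma_0(k)$ is not poor, and put $y'=\gamma_0(k-3m)$. The ball $B_{\mathcal U}(y,m)$ has at least $\kappa L^d$ vertices, all with heights in $[k-m,k+m]$. The paths from $0$ to these vertices pass through $y'$, so each generation contains at most $L^{d-\beta}/\kappa$ of them. Consequently $Z(j)\ge cL^{d-\beta}$ for at least $cm$ values of $j\in[k-m,k+m]$, where $c>0$ depends only on $\lambda$ and $\kappa$.

Let $n\to\infty$, put $b=\lambda\delta^\beta$, and let $t$ be uniform on $[1,2]$ and independent of $\ell$. The locally uniform convergence of $Z^n$ gives
$$\mathbb P\Big(\operatorname{Leb}\{s\in[t-2b,t+2b]:\ell_s>0\}\ge cb/2\Big)\ge1-\varepsilon$$
for all small $\delta$. By Lebesgue's density theorem, for almost every zero $t$ of $\ell$, the event in this display fails for all small $\delta$. Hence $\mathbb P(\ell_t=0)\le\varepsilon$. Since $\varepsilon$ is arbitrary, this probability is zero. By self-similarity the same is true at every fixed $t>0$. This proves assertion 3 and completes the proof of Theorem 1. ∎

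## 7. Remarks on the applications

### 7.1. The width on the torus

*Proof of Corollary 1.* For large $n$, the torus is covered by a bounded number of cubes $\Lambda(x,L)$ with $L=\lfloor(n-1)/6\rfloor$, and it contains each $\Lambda(x,3L)$. Theorem 2 gives the moment bounds.

For the lower bound, apply Lemma 3 in one of these cubes. With probability close to one, there are at most $M$ discrepancies. Then there is a vertex $y\in\Lambda(x,L/2)$ such that $B(y,\eta L)$ contains none of them, where $\eta=\eta(M)\in(0,1/2)$. By (U2) and (U3), for suitable $\lambda,\lambda'>0$ and with probability close to one, $B_{\mathcal U}(y,\lambda L^\beta)$ lies in that ball and has at least $\lambda'L^d$ vertices. It is then a subtree of $T$ that meets at most $2\lambda L^\beta+1$ generations. One of these generations has at least $\lambda'L^d/(2\lambda L^\beta+1)$ vertices. ∎

### 7.2. The distance between two points

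*Proof of Corollary 2.* Apply Proposition 1 with $p=2$, $x_1=x$, $x_0=x_2=0$ and $\xi_1=-\xi_2=\xi$. It gives
$$|\mathbb Ee^{i\xi d_{\mathcal U}(0,x)}|\le C\exp(-c|x|\,\|\xi\|^{1/\beta}).$$
The distance has the parity of $|x|_1$. For $k$ of that parity,
$$\mathbb P(d_{\mathcal U}(0,x)=k)=\frac1\pi\int_{-\pi/2}^{\pi/2}e^{-i\xi k}\,\mathbb Ee^{i\xi d_{\mathcal U}(0,x)}\,d\xi .$$
After the substitution $\xi=u/|x|^\beta$, the integrand is dominated by $C\exp(-c|u|^{1/\beta})$. This gives the uniform bound. Tightness follows from (U1). The characteristic function of any limit law satisfies the same domination, so that law has a smooth density. The local limit theorem follows by dominated convergence. ∎

We have not shown that the Hölder exponent $\nu/2$ is optimal, although for $\nu=1$ it agrees with the sharp exponent of Brownian local time. We also leave open whether $\ell$ can vanish at exceptional positive heights.
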